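\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,text={145mm,240mm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
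\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\sN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\et}{{\rm \acute{e}t}}
\newcommand{\fpqc}{{\rm fpqc}}
\newcommand{\cdh}{{\rm cdh}}
\newcommand{\an}{{\rm an}}
\newcommand{\tX}{\tilde X}

\begin{document}

\title{Fpqc cohomology of singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grothendieck's comparison of \'etale and fppf cohomology of smooth group schemes does not
extend to the fpqc topology on complex varieties, in any degree $n\ge 3$. For the
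multiplicative group it fails at every isolated Cohen--Macaulay singularity of dimension at
least three which is not Du Bois, and for cones we compute the third fpqc cohomology group.
It also fails for a smooth affine group scheme over affine three-space. The flat coverings
which carry the new classes come from transfinite towers of torsors on a resolution of
singularities.
\end{abstract}

\subjclass{14F20, 14B05, 14F42}
\maketitle

\section{Introduction}

\noindent
In \cite[Thm.\ 11.7]{Gr} A.\ Grothendieck proves that a smooth commutative group scheme $G$
over a scheme $X$ has the same cohomology in the \'etale and in the fppf topology. The proof
starts by refining an fppf covering of a henselian local ring by a finite flat one. There is
no such refinement for fpqc coverings, which even over a regular local ring need not be
dominated by a limit of fppf coverings \cite[Sec.\ 6]{AF}. This leaves open whether the map
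\begin{equation}\label{eq.comp}
H^n_\et(X,G)\to H^n_\fpqc(X,G)
\end{equation}
is bijective as well.

The results in the literature that we know of are affirmative. For $n\le1$ and $G$ affine,
bijectivity is a consequence of flat descent. For $G=\Gm$ and $n=2$ it follows over G-rings,
in particular on varieties, from G.\ Stefanich's classification of invertible linear
categories \cite{St}. In all degrees fpqc descent is known for \'etale cohomology with torsion
coefficients \cite{BM} and for the flat cohomology of finite locally free group schemes
\cite[Sec.\ 5.5]{CS}.

In this paper we show that the answer is negative on algebraic varieties in every degree
$n\ge3$, and we relate the failure to the Hodge theory of singularities. The simplest example
is the henselization $B$ at the origin of the complex hypersurface $x^5+y^5+z^5+w^5=0$, for
which
\[
H^3_\et(B,\Gm)=0\qquad\text{and}\qquad H^3_\fpqc(B,\Gm)\cong\C .
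\]

\medskip

Our first main theorem, Theorem~\ref{thm1}, concerns an isolated singularity of a complex
affine variety $X$. Let $\pi:\tX\to X$ resolve it, with reduced exceptional divisor $E$ having
simple normal crossings. If $R^{n-1}\pi_*\sO(-E)\ne0$ for some $n\ge3$, then the cokernel of
\eqref{eq.comp} for $G=\Gm$ has uncountable rank. Hence an isolated Cohen--Macaulay singularity
of dimension at least three violates the comparison unless it is Du Bois.

Our second main theorem, Theorem~\ref{thm2}, computes the third cohomology of cones. If $B$ is
the strict henselization at the vertex of the cone over a smooth polarized variety $(S,L)$ in
characteristic zero, then
\[
H^3_\fpqc(B,\Gm)\cong\bigoplus_{t\ge1}H^2(S,L^t).
\]
By \cite{CHWW} the right side is the weight one part of $K_{-2}$ of the cone. These examples
are minimal for $\Gm$: on varieties in characteristic zero the comparison holds in degrees at
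most two, and it holds in degree three if $X$ is smooth or $\dim X\le2$. For general $G$
smoothness of the base does not help. By Weil restriction we obtain for each $n\ge3$ a smooth
affine group scheme over $\A^n$ for which \eqref{eq.comp} is not surjective.

\medskip

The proof runs as follows. In characteristic zero the rational motivic cohomology of weight
one of E.\ Elmanto and M.\ Morrow \cite{EM} is an fpqc sheaf, and it is locally equal to
$\Gm\otimes\Q$ up to an error $\sD$ in degrees $\ge3$. The groups $H^{j}(\tX,\sO(-E))$ map to
it, and we have to show that their image in $\sD$ vanishes fpqc locally. A faithfully flat base
change cannot kill coherent cohomology. But a flat covering may be reducible, and a class may
die on each of its components. This suffices, because $\sD$ satisfies descent for closed
coverings. In Sections~\ref{sec.tow} and~\ref{sec.nil} we construct flat coverings of this kind.

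The coverings are pulled back from big Cohen--Macaulay algebras, and their construction draws
on several known ideas. Adjoining solutions successively is the method of modifications
\cite{HH}, and its description by torsors is due to H.\ Brenner \cite{Br}. That a resolution
gives a maximal Cohen--Macaulay complex goes back to P.\ Roberts, see \cite{IMSW}; for the
relation between big Cohen--Macaulay algebras and blow-ups see also \cite{Sch}. We use the
Koszul proof of Skoda's theorem \cite[Sec.\ 9.6]{La}. The resulting statement,
Proposition~\ref{prop.kill}, is a weak characteristic zero analog of the killing of coherent
cohomology by finite covers in characteristic $p$ \cite{Bh}. The iteration which makes all
classes vanish at once is the one used to construct weakly contractible objects in \cite{BS}
and \cite[Sec.\ 7]{Ke}. For related calculations of motivic cohomology of singular varieties
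see \cite{BPS}.

\subsection*{Notation}
Throughout $k$ is a field of characteristic zero, and a variety is an integral separated scheme
of finite type over $k$. We fix a cardinal $\alpha\ge\card k$. As in \cite[Sec.\ 3]{Ke}, fpqc
cohomology is taken on the site of affine $k$-schemes $\Spec A$ with $\card A\le\alpha$. All
our results hold for every such $\alpha$. We write $F(A)$ for $F(\Spec A)$.

\section{Preliminaries on descent and motivic cohomology}\label{sec.pre}

\noindent
In this section we compare \'etale, fpqc and motivic cohomology in weight one.

\subsection*{Presheaves of complexes}
Presheaves of complexes take values in the derived $\infty$-category of abelian groups and are
uniformly bounded below. We write $F\in D^{\ge a}$ if $H^iF(T)=0$ for all $T$ and all $i<a$. We
call $F$ finitary if it takes cofiltered limits of schemes with affine transition maps to
colimits.

For these presheaves sheafification is hypercohomology. So it is exact, it preserves
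$D^{\ge a}$, and it kills $F$ if all cohomology classes of $F$ are locally zero. The fpqc
sheafification of $F$ is denoted $F^\sharp$. Vanishing of a finitary Nisnevich sheaf can be
checked on henselian local rings.

\subsection*{Motivic cohomology of weight one}
For a quasi-compact, quasi-separated $k$-scheme $T$ let $\Z(1)^{\rm mot}(T)$ be the motivic
complex of \cite{EM}, and set
\begin{align*}
\sG(T)&=R\Gamma_{\rm Nis}(T,\Gm)\otimes\Q, & \sF(T)&=\Z(1)^{\rm mot}(T)[1]\otimes\Q,\\
\sH(T)&=R\Gamma_\cdh(T,\Gm)\otimes\Q, & \sC(T)&=R\Gamma_\cdh(T,\sO),
\end{align*}
\[
\sK(T)=\fib\bigl(R\Gamma(T,\sO)\to\sC(T)\bigr).
\]
These are finitary Nisnevich sheaves. As Galois cohomology is torsion in positive degrees, we
also have $\sG(T)=R\Gamma_\et(T,\Gm)\otimes\Q$. We use the following properties of $\sF$.

\begin{thm}[Elmanto--Morrow]\label{thm.EM}\mbox{}
\begin{itemize}
\item[(i)] There is a natural map $\sG\to\sF$ whose cofibre $\sD$ lies in $D^{\ge3}$.
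\item[(ii)] There is a natural fibre sequence $\sK\to\sF\to\sH$.
\item[(iii)] If $T$ is noetherian, then $H^i\sF(T)=0$ for $i>\dim T$.
\end{itemize}
\end{thm}

Part (i) is \cite[Thm.\ 1.1(6), Cor.\ 7.11]{EM}. Part (ii) is the fundamental fibre sequence of
\cite[Sec.\ 1.2]{EM} in weight one, combined with the identification of $\A^1$-invariant motivic
cohomology of weight one with $R\Gamma_\cdh(-,\Gm)[-1]$ in \cite[Sec.\ 9.2]{BEM}. Part (iii) is
the vanishing theorem of \cite[Sec.\ 1.5]{EM}. By (i) we have $\sD(B)=\tau^{\ge3}\sF(B)$ for a
henselian local ring $B$.

We also need that on smooth $k$-schemes the Zariski, Nisnevich, cdh and h-cohomology groups
agree, both for $\sO$ \cite{CHW}, \cite[Sec.\ 6]{HJ} and for $\Gm\otimes\Q$
\cite[Lecture 13]{MVW}, \cite[Thm.\ 4.1.12]{Vo}. In particular, if $T$ is regular and is a
cofiltered limit of smooth $k$-schemes with affine transition maps, then
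\begin{equation}\label{eq.smooth}
\sK(T)=0,\qquad \sD(T)=0,\qquad H^i\sH(T)=0\ \text{ for } i\ge2 .
\end{equation}
Here the vanishing of $\sD$ holds because $\sF=\sH$ is concentrated in degree zero on the
henselian local rings of $T$.

\begin{lem}\label{lem.Fsheaf}
The presheaf $\sF$ is an fpqc sheaf.
\end{lem}

\begin{proof}
By Theorem~\ref{thm.EM}(ii) and flat descent for $\sO$ it is enough to treat $\sC$ and $\sH$.
On $k$-schemes of finite type the map from each of these to its h-sheafification is a map of cdh
sheaves which is an equivalence on smooth schemes. By resolution of singularities it is an
equivalence. Now let $A\to A'$ be faithfully flat and write $A'$ as a filtered colimit of
finitely presented $A$-algebras. Each of them is a v-covering of $A$, hence a base change of an
h-covering of affine $k$-schemes of finite type \cite[Thm.\ 6.4]{Ry}. We conclude because $\sC$
and $\sH$ are finitary and totalizations commute with filtered colimits in $D^{\ge0}$.
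\end{proof}

Let $p:X\to X_0$ be a finite morphism of affine varieties; the main case is $p={\rm id}$. For a
presheaf $F$ on $X$-schemes put $(p_*F)(T)=F(T\times_{X_0}X)$. Since $p$ is finite,
$p_*\sG=R\Gamma_\et(-,p_*\Gm)\otimes\Q$, and therefore
$(p_*\sG)^\sharp=R\Gamma_\fpqc(-,p_*\Gm)\otimes\Q$. By Lemma~\ref{lem.Fsheaf} we get a fibre
sequence
\begin{equation}\label{eq.fib}
R\Gamma_\fpqc(X_0,p_*\Gm)\otimes\Q\xrightarrow{\ \rho\ }\sF(X)\to(p_*\sD)^\sharp(X_0)
\end{equation}
whose last term lies in $D^{\ge3}$. On \'etale classes $\rho$ is the map $\sG(X)\to\sF(X)$. For
$p={\rm id}$ the same sequence exists for any affine scheme $X$ of our site.

\begin{lem}\label{lem.Phi}
The cofibre $\Phi(T)$ of $R\Gamma_\et(T,\Gm)\to R\Gamma_\fpqc(T,\Gm)$ is equivalent to the fibre
of $\sD(T)\to\sD^\sharp(T)$. In particular its cohomology groups are $\Q$-vector spaces.
\end{lem}

\begin{proof}
For $m\ge1$ the presheaf $R\Gamma_\et(-,\mu_m)$ is an fpqc sheaf \cite[Thm.\ 5.4]{BM}. So the
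Kummer sequence gives $\Phi/m=0$, and $\Phi=\Phi\otimes\Q$ is the cofibre of
$\sG\to\sG^\sharp$. Now use that $\sG\to\sG^\sharp\to\sF$ has cofibre $\sD$ and that
$\sG^\sharp\to\sF$ has cofibre $\sD^\sharp$.
\end{proof}

\subsection*{Closed coverings}
A closed covering of $\Spec A$ is a finite family of closed subschemes, defined by finitely
generated ideals, whose union is the whole space. These families define the closed topology.

\begin{lem}\label{lem.closed}
The presheaf $\sD$ is a sheaf for the closed topology.
\end{lem}

\begin{proof}
By induction on the number of members of a covering it suffices to show that $\sD$ is cartesian
on the square of rings $A$, $A/I_1$, $A/I_2$, $A/(I_1+I_2)$, where $I_1,I_2$ are finitely
generated and $N=I_1\cap I_2$ is a nil ideal. We can assume that $A$ is henselian local. Closed
coverings are cdh coverings, so by Theorem~\ref{thm.EM}(ii) the total fibre of $\sF$ on this
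square equals that of $\sO$, which is $N$ in degree zero. The total fibre of $\sG$ is
$(1+N)\otimes\Q$ in degree zero. So the total fibre of $\sD$ is concentrated in degrees $\le0$.
It also lies in $D^{\ge3}$, hence it vanishes.
\end{proof}

If $E$ is a reduced simple normal crossing divisor on a smooth variety, then
Lemma~\ref{lem.closed}, \eqref{eq.smooth} and induction on the number of components give
$\sD(E)=0$. In the same way the Mayer--Vietoris sequence for $\sO$ gives $\sK(E)=0$. Thus
\begin{equation}\label{eq.snc}
\sG(E)\xrightarrow{\sim}\sF(E)\xrightarrow{\sim}\sH(E),\qquad
R\Gamma(E,\sO)\xrightarrow{\sim}\sC(E).
\end{equation}

\section{Main theorems}\label{sec.main}

\noindent
Let $x$ be an isolated singular point of an affine variety $X$. By a good resolution of $x$ we
mean a blow-up $\pi:\tX\to X$ of an ideal cosupported at $x$ such that $\tX$ is smooth along
$E=\pi^{-1}(x)_{\rm red}$ and $E$ is a simple normal crossing divisor. Good resolutions exist by
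Hironaka's theorem.

\begin{thm}\label{thm1}
Let $k=\C$, let $\pi:\tX\to X$ be a good resolution of an isolated singular point of an affine
variety, and let $n\ge3$. If $R^{n-1}\pi_*\sO(-E)\ne0$, then the cokernel of
\[
H^n_\et(X,\Gm)\to H^n_\fpqc(X,\Gm)
\]
has uncountable rank.
\end{thm}

\begin{cor}\label{cor.DB}
Let $X$ be a complex affine variety for which $H^n_\et(X,\Gm)\to H^n_\fpqc(X,\Gm)$ is surjective
for all $n$. Then every isolated singularity of $X$ of depth at least three is Du Bois.
\end{cor}

Both are proved in Section~\ref{sec.iso}. For cones we get more precise information.

\begin{thm}\label{thm2}
Let $k$ be algebraically closed, let $S$ be a smooth projective variety of positive dimension
and let $L$ be an ample line bundle on $S$. Let $B$ be the henselization of
$\bigoplus_{t\ge0}H^0(S,L^t)$ at the irrelevant ideal. For every $n\ge3$ there is a surjection
\[
H^n_\fpqc(B,\Gm)\to\bigoplus_{t\ge1}H^{n-1}(S,L^t),
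\]
and for $n=3$ it is an isomorphism.
\end{thm}

\begin{thm}\label{thm.affine}
For every field $k$ of characteristic zero and every $n\ge3$ there is a smooth affine
commutative group scheme $G$ over $\A^n_k$, with connected fibres, such that
$H^n_\et(\A^n_k,G)\to H^n_\fpqc(\A^n_k,G)$ is not surjective.
\end{thm}

The proofs are given in Sections~\ref{sec.cone} and~\ref{sec.group}. For $\Gm$ neither the degree
nor, in degree three, the dimension can be lowered.

\begin{prop}\label{prop.sharp}
For an affine variety $X$ the map $H^n_\et(X,\Gm)\to H^n_\fpqc(X,\Gm)$ is bijective for $n\le2$.
If $X$ is smooth or $\dim X\le2$, it is bijective for $n=3$ too.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.Phi} we have $\Phi(X)\in D^{\ge3}$, which gives the first assertion (compare
\cite{St}). In the two special cases $\sD(X)=0$, by \eqref{eq.smooth} and by
Theorem~\ref{thm.EM}(iii) applied to the henselian local rings of $X$. Then
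$\Phi(X)=\sD^\sharp(X)[-1]\in D^{\ge4}$.
\end{proof}

All our classes come from one lifting theorem, which holds for arbitrary singularities. Let
$X=\Spec R$ be a variety, let $J\subset R$ be a nonzero ideal and put $Z=\Spec R/J$. Let $\tX$
be the normalization of the blow-up of $J$ in its open subscheme $X\setminus Z$. Let $E$ be the
reduced preimage of $Z$ and $\sO(-E)$ its ideal sheaf. For an $X$-scheme $T$ write
$\sC(T,Z)=\fib(\sC(T)\to\sC(T\times_XZ))$. The natural maps
\[
R\Gamma(\tX,\sO(-E))\to\sC(\tX,Z)\simeq\sC(X,Z)\to\sC(X)\to\sK(X)[1]\to\sF(X)[1]
\]
induce
\[
\varepsilon:H^j(\tX,\sO(-E))\to H^{j+1}\sF(X).
\]

\begin{thm}\label{thm.lift}
For every finite morphism $p:X\to X_0$ of affine varieties and every $j$, the image of
$\varepsilon$ is contained in the image of
\[
\rho:H^{j+1}_\fpqc(X_0,p_*\Gm)\otimes\Q\to H^{j+1}\sF(X).
\]
\end{thm}

The proof of Theorem~\ref{thm.lift} occupies the next three sections. Our method does not decide
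the following.

\begin{question}
Is \eqref{eq.comp} bijective for $G=\Gm$ and $n\ge4$ if $X$ is a smooth variety? What happens for
varieties in positive characteristic?
\end{question}

\section{Towers of torsors}\label{sec.tow}

\noindent
In this section $P$ is a polynomial ring over $k$, $V$ is a smooth variety and $V\to\Spec P$ is
projective, surjective and generically finite.

\begin{prop}\label{prop.alg}
There is a quasi-coherent commutative $\sO_V$-algebra $\sA$, flat over $\sO_V$, such that
\begin{itemize}
\item[(i)] $H^q(V,\sA\otimes L)=0$ for all $q\ge1$ and all globally generated line bundles $L$,
\item[(ii)] $Y=\Gamma(V,\sA)$ is faithfully flat over $P$, and $\card Y\le\card k$.
\end{itemize}
\end{prop}

Consider the smallest class of vector bundles on $V$ which contains the globally generated line
bundles and is closed under extensions, direct summands and quotients $F/F'$ by subbundles, where
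$F$ and $F'$ both belong to the class. We call its members \emph{positive}.

\begin{lem}\label{lem.pos}
Tensor products and symmetric powers of positive bundles are positive. If $F$ is positive, then
$H^q(V,\omega_V\otimes F)=0$ for $q\ge1$.
\end{lem}

\begin{proof}
Tensoring with a fixed bundle is compatible with the three operations. So the assertion on tensor
products reduces, one factor at a time, to the case of two globally generated line bundles.
Symmetric powers are summands of tensor powers. For a globally generated line bundle the
vanishing is the relative Kawamata--Viehweg theorem \cite[Thm.\ 1-2-3]{KMM}, as $V\to\Spec P$ is
generically finite. It is preserved by the three operations.
\end{proof}

We call a quasi-coherent $\sO_V$-module $\sB$ \emph{good} if it is flat and
\[
R\Gamma(V,\sB\otimes F^\vee)\otimes^L_PN\in D^{\ge0}
\]
for all positive bundles $F$ and all $P$-modules $N$. Good modules are closed under extensions
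and filtered colimits. By Lemma~\ref{lem.pos} they are also closed under tensoring with
$\Sym^m(F^\vee)\cong(\Sym^mF)^\vee$ for positive $F$.

The relative dualizing complex of $V$ over $P$ is $\omega_V$ in degree zero. So Grothendieck
duality and Lemma~\ref{lem.pos} give
\begin{equation}\label{eq.dual}
R\Gamma(V,F^\vee)\otimes^L_PN\simeq R\Hom_P\bigl(\Gamma(V,\omega_V\otimes F),N\bigr)
\end{equation}
for positive $F$. In particular $\sO_V$ is good.

\begin{claim}\label{cl.torsor}
Let $\sA$ be an $\sO_V$-algebra which is good as a module, let $F$ be positive and let
$\xi\in H^1(V,\sA\otimes F)$. Then there is an injective algebra map $\sA\to\sA'$ with good
cokernel which kills $\xi$.
\end{claim}

\begin{proof}[Proof of claim]
Represent $\xi\in\Ext^1_\sA(\sA\otimes F^\vee,\sA)$ by a locally split extension
\[
0\to\sA\xrightarrow{\ e\ }\mathcal E\to\sA\otimes F^\vee\to0 .
\]
Let $\sA'=\Sym_\sA(\mathcal E)/(e(1)-1)$ be the algebra of the associated torsor. The map
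$\sA\to\sA'$ factors through $\mathcal E$, so it kills $\xi$. The algebra $\sA'$ has an
exhaustive increasing filtration with graded pieces $\sA\otimes\Sym^m(F^\vee)$, $m\ge0$, and
these are good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.alg}]
Put $\sA_0=\sO_V$. Given $\sA_m$, choose a well-ordering of the set of pairs $(F,\xi)$, where $F$
runs through the positive bundles up to isomorphism and $\xi\in H^1(V,\sA_m\otimes F)$. Apply
Claim~\ref{cl.torsor} successively to the images of these classes, taking colimits at limit
ordinals. Let $\sA_{m+1}$ be the transfinite composition and set $\sA=\colim_m\sA_m$. At each
stage there are at most $\card k$ pairs, so the sections of $\sA$ have cardinality at most
$\card k$. By construction $\sA$ and $\sA/\sO_V$ are good. Since cohomology commutes with filtered
colimits, $H^1(V,\sA\otimes F)=0$ for all positive $F$.

We show by induction on $q$ that $H^q(V,\sA\otimes F)=0$ for all $q\ge1$ and all positive $F$.
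Let $q\ge2$ and $\xi\in H^q(V,\sA\otimes F)$. Choose a very ample line bundle $H$ and generating
sections $s_0,\dots,s_a$ with affine nonvanishing loci. Then $s_i^m\xi=0$ for all $i$ if $m$ is
large. The sections $s_i^m$ define an exact sequence of vector bundles
\[
0\to\sO_V\to(H^m)^{\oplus(a+1)}\to F'\to0
\]
with $F'$ positive. So $\xi$ comes from $H^{q-1}(V,\sA\otimes F\otimes F')$, which vanishes. This
proves (i).

In particular $Y=R\Gamma(V,\sA)$. As $\sA$ is good, $Y\otimes^L_PN\in D^{\ge0}$ for all $N$, so
$Y$ is flat over $P$. As $\sA/\sO_V$ is good, \eqref{eq.dual} gives an injection
\[
\Hom_P(\Gamma(V,\omega_V),N)\to Y\otimes_PN .
\]
The finite $P$-module $\Gamma(V,\omega_V)$ has positive rank, hence full support. So the left
side is nonzero if $N$ is the residue field of a maximal ideal. This proves (ii).
\end{proof}

Let $g_0,\dots,g_r$ be nonzero global functions on $V$ which generate an invertible ideal
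$L\subset\sO_V$. Let $V_i$ be the open set on which $g_i$ generates $L$. For a nonempty set
$I\subset\{0,\dots,r\}$ put $V_I=\bigcap_{i\in I}V_i$ and $g_I=\prod_{i\in I}g_i$. Since $\sA$ is
flat, $\Gamma(V_I,\sA)$ is a subring of $Y[1/g_I]$.

\begin{lem}\label{lem.skoda}\mbox{}
\begin{itemize}
\item[(i)] The \v Cech complex of $\sA\otimes L$ for the covering $(V_i)$ has no cohomology in
positive degrees.
\item[(ii)] For $i\in I$ we have
$g_i^r\,\Gamma(V_I,\sA)\subset Y[g_j/g_l: 0\le j\le r,\ l\in I]$.
\end{itemize}
\end{lem}

\begin{proof}
The open set $V_I$ is the nonvanishing locus of the section $g_I$ of $L^{|I|}$. Hence
\begin{equation}\label{eq.loc}
H^q(V_I,\sA\otimes L^a)=\colim_mH^q(V,\sA\otimes L^{a+m|I|}),
\end{equation}
with transition maps given by $g_I$. For $a=1$ and $q\ge1$ this vanishes by
Proposition~\ref{prop.alg}(i). So the \v Cech complex computes $H^*(V,\sA\otimes L)$, and (i)
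follows.

Put $Y_m=\Gamma(V,\sA\otimes L^m)\subset Y$ and $\mathfrak a=(g_0,\dots,g_r)Y$. The Koszul complex
of $\sO_V^{r+1}\otimes L^{-1}\to\sO_V$ is exact and locally split. Tensor it with
$\sA\otimes L^m$ for $m\ge r+1$. Then all terms are acyclic, so the complex of global sections is
exact and $Y_m=\mathfrak aY_{m-1}$. Thus $Y_m\subset\mathfrak a^{m-r}$ for $m\ge r$. By
\eqref{eq.loc} an element of $\Gamma(V_I,\sA)$ has the form $b/g_I^m$ with $m$ large and
$b\in Y_{m|I|}$. Then $g_i^rb\in\mathfrak a^{m|I|}$, which gives (ii).
\end{proof}

\section{Topologically nilpotent functions}\label{sec.nil}

\noindent
We keep the notation of Theorem~\ref{thm.lift} and fix generators $f_0,\dots,f_r$ of $J$. Our
aim is to extend $R\Gamma(\tX,\sO(-E))$ to a presheaf on affine $X$-schemes and to kill its
higher cohomology.

\subsection*{The presheaf $\sM$}
Let $A$ be an $R$-algebra and $I\subset\{0,\dots,r\}$ nonempty. Put $f_I=\prod_{i\in I}f_i$ and
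\[
A_I=A[f_j/f_l: 0\le j\le r,\ l\in I]\subset A[1/f_I].
\]
The elements $f_i$, $i\in I$, differ by units of $A_I$, and $A[1/f_I]=A_I[1/f_i]$. Let
$A_I^\circ$ be the integral closure of $A_I$ in $A[1/f_I]$, and let $\n_I(A)$ be the radical of
the ideal $f_iA_I^\circ$.

Every finite $A_I$-subalgebra of $A[1/f_I]$ is multiplied into $A_I$ by some power of $f_i$. It
follows that for $\varphi\in A[1/f_I]$
\begin{equation}\label{eq.nil}
\varphi\in\n_I(A)\iff\varphi^N\in f_iA_I\ \text{ for all large } N .
\end{equation}
Indeed, if $\varphi^m=f_i\psi$ with $\psi\in A_I^\circ$, apply this remark to
$A_I[\varphi,\psi]$. The converse is clear.

\begin{defn}
Let $\sM(A)$ be the alternating \v Cech complex
\[
\prod_{|I|=1}\n_I(A)\to\prod_{|I|=2}\n_I(A)\to\cdots,
\]
starting in degree zero.
\end{defn}

This is a finitary presheaf. The schemes $\Spec R_I^\circ$ form an affine covering of $\tX$, so
$\sM(R)=R\Gamma(\tX,\sO(-E))$.

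\begin{lem}\label{lem.map}
There is a map of presheaves $\sM\to\sC(-,Z)$ which on $X$ is the natural map
$R\Gamma(\tX,\sO(-E))\to\sC(X,Z)$.
\end{lem}

\begin{proof}
For $T=\Spec A$ let $T'\subset\PP^r_T$ be defined by the equations $f_iy_j=f_jy_i$, and let $T'_I$
be the affine open set where $y_i\ne0$ for $i\in I$. The ring $A_I$ is the image of $\sO(T_I')$
in $A[1/f_I]$. We claim that the maps
\[
\sC(T,Z)\to\sC(T',Z)\to\lim_I\sC(T'_I,Z)\to\lim_I\sC(A_I^\circ,Z)
\]
are equivalences. All terms are finitary in $A$, so we can assume that $A$ is of finite type. The
first map is an equivalence because $T'\to T$ is proper and an isomorphism outside $Z$, and the
second by Zariski descent. For the third, note that $A_I^\circ$ is a filtered union of finite
$\sO(T'_I)$-algebras which are isomorphic to $\sO(T'_I)$ outside $Z$.

As $\sC$ is invariant under nil ideals, $\sC(A_I^\circ,Z)$ is the fibre of
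$\sC(A_I^\circ)\to\sC(A_I^\circ/\n_I(A))$. So there is a natural map
$\n_I(A)\to\sC(A_I^\circ,Z)$, and we take the limit over $I$.
\end{proof}

\subsection*{Killing classes on components}

\begin{prop}\label{prop.kill}
Let $A$ be a $k$-algebra of finite type, and let $D$ be an integral domain which is a finite
$A$-algebra and an $R$-algebra. Let $\kappa\in H^q\sM(D)$ with $q\ge1$. Then there is a
faithfully flat $A$-algebra $W$ with $\card W\le\card k$ such that $\kappa$ vanishes on the
members of a closed covering of $\Spec(W\otimes_AD)$.
\end{prop}

\begin{proof}
Over $D$-algebras the terms of $\sM$ which involve an $f_i$ vanishing in $D$ are zero. So we can
omit these generators and assume that all $f_i$ are nonzero in $D$. Represent $\kappa$ by a
cocycle $(\varphi_I)$. By \eqref{eq.nil} there is an $N$ with $\varphi_I^N\in f_iD_I$ for all $I$
with $|I|=q+1$ and all $i\in I$.

Apply Noether normalization to the image of $A$ in $D$ and lift the variables to $A$. We get a
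polynomial ring $P$ and a map $P\to A$ such that $P\to D$ is finite and injective. Choose a finite
Galois extension of the fraction field of $P$, with group $\Gamma$, which contains $D$ and
elements $g_i$ with $g_i^N=f_i$. Let $D'$ be the normalization of $P$ in it. Choose a projective
resolution $V\to\Spec D'$ on which the ideals $\gamma(g_0,\dots,g_r)$, $\gamma\in\Gamma$, become
invertible. Let $\sA$ and $Y$ be as in Proposition~\ref{prop.alg}. Then $Y$ is a $D'$-algebra,
and $W=A\otimes_PY$ is faithfully flat over $A$.

We have $W\otimes_AD=D\otimes_PY$. For $\gamma\in\Gamma$ consider the surjection
\[
D\otimes_PY\to Y,\qquad d\otimes y\mapsto\gamma(d)y .
\]
Its kernel is finitely generated. A homomorphism from $D$ to an algebraically closed field
extends to $D'$, and two homomorphisms from $D'$ to this field which agree on $P$ differ by an
element of $\Gamma$. Hence these surjections define a closed covering of $\Spec(D\otimes_PY)$. It
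remains to show that $\kappa$ vanishes in $H^q\sM(Y)$ for each of the maps
$D\xrightarrow{\gamma}D'\to Y$. The argument is the same for all $\gamma$, so we take $\gamma=1$
and use the notation of Lemma~\ref{lem.skoda}.

The ring $D_I$ is contained in $\sO(V_I)$, so $(\varphi_I/g_i)^N\in\sO(V_I)$. Since $V$ is normal,
$\varphi_I\in g_i\sO(V_I)=\Gamma(V_I,L)$. By Lemma~\ref{lem.skoda}(i) the cocycle $(\varphi_I)$ is
the coboundary of a cochain with entries in the groups
\[
\Gamma(V_I,\sA\otimes L)=g_i\Gamma(V_I,\sA)\subset Y[1/f_I].
\]
So it is enough to prove that $g_i\Gamma(V_I,\sA)\subset\n_I(Y)$ for all $I$ and $i\in I$.

Write $Y_I=Y[f_j/f_l:0\le j\le r,\ l\in I]$, as for any $R$-algebra. The ring
$Y[g_j/g_l:0\le j\le r,\ l\in I]$ is a finite $Y_I$-subalgebra of $Y[1/f_I]$. So by
Lemma~\ref{lem.skoda}(ii) there is an $M$ with $f_i^M\Gamma(V_I,\sA)\subset Y_I$. For
$a\in\Gamma(V_I,\sA)$ and $m\ge N(M+1)$ we obtain
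\[
(g_ia)^m\in f_i^{M+1}\Gamma(V_I,\sA)\subset f_iY_I .
\]
By \eqref{eq.nil} this shows $g_ia\in\n_I(Y)$.
\end{proof}

\section{Clean coverings}\label{sec.clean}

\noindent
In this section we prove Theorem~\ref{thm.lift}. Write $X_0=\Spec R_0$. Let $\sN$ be the
sheafification of the presheaf $\tau^{\ge1}\sM$ for the closed topology.

\begin{defn}
An $R$-algebra $A$ is \emph{clean} if for every finitely generated ideal $\mathfrak b\subset A$
and every $q\ge1$, each class in $H^q\sM(A/\mathfrak b)$ vanishes on a closed covering of
$\Spec A/\mathfrak b$.
\end{defn}

The finitely presented closed subschemes of $\Spec A$ are stable under fibre products and under
passing to members of closed coverings. So $\sN(A)$ is the hypercohomology of $\tau^{\ge1}\sM$ on
the site formed by them. If $A$ is clean, all cohomology sheaves on this site vanish, and
therefore $\sN(A)=0$.

\begin{prop}\label{prop.clean}
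Every $R_0$-algebra $A$ with $\card A\le\alpha$ has a faithfully flat extension $A^{(\infty)}$
with $\card A^{(\infty)}\le\alpha$ such that $A^{(\infty)}\otimes_{R_0}R$ is clean. In particular
$(p_*\sN)^\sharp=0$.
\end{prop}

\begin{proof}
Consider a pair $(\mathfrak b,\kappa)$, where $\mathfrak b\subset A\otimes_{R_0}R$ is a finitely
generated ideal and $\kappa$ is a class of positive degree of $\sM$ on the quotient. As $\sM$ is
finitary, the pair is defined over an $R_0$-subalgebra $A'\subset A$ of finite type, say as
$(\mathfrak b',\kappa')$. The irreducible components of $\Spec(A'\otimes_{R_0}R)/\mathfrak b'$
form a closed covering, and they are finite over $A'$. Apply Proposition~\ref{prop.kill} to each
of them, take the tensor product of the resulting $A'$-algebras and base change to $A$. This gives
a faithfully flat $A$-algebra of cardinality at most $\alpha$ over which $\kappa$ vanishes on a
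closed covering.

Let $A^{(1)}$ be the tensor product over $A$ of these algebras for all pairs. There are at most
$\alpha$ pairs, so $A^{(1)}$ is faithfully flat over $A$ and of cardinality at most $\alpha$.
Define $A^{(m+1)}=(A^{(m)})^{(1)}$ and $A^{(\infty)}=\colim_mA^{(m)}$. A pair over $A^{(\infty)}$
is defined over some $A^{(m)}$, and its class vanishes on a closed covering over $A^{(m+1)}$. So
$A^{(\infty)}\otimes_{R_0}R$ is clean.

Thus every affine $X_0$-scheme has an fpqc covering on which $p_*\sN$ vanishes. This gives the
last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lift}]
By Lemma~\ref{lem.map} we have maps of presheaves on affine $X$-schemes
\begin{equation}\label{eq.u}
\sM[-1]\to\sC[-1]\to\sK\to\sF\to\sD ,
\end{equation}
and on $X$ the composite $\sM[-1]\to\sF$ induces $\varepsilon$. The presheaf
$(\tau^{\le0}\sM)[-1]$ is concentrated in degree one, while $\sD\in D^{\ge3}$. So the composite
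\eqref{eq.u} factors through $(\tau^{\ge1}\sM)[-1]$. By Lemma~\ref{lem.closed} it even factors
through $\sN[-1]$. Hence the composite
\[
\sM(X)[-1]\to\sF(X)\to(p_*\sD)^\sharp(X_0)
\]
factors through $(p_*\sN)^\sharp(X_0)[-1]$, which is zero by Proposition~\ref{prop.clean}. The
theorem follows from the fibre sequence \eqref{eq.fib}.
\end{proof}

\section{Isolated singularities}\label{sec.iso}

\noindent
We now show that the lifted classes are not \'etale. Let $x$ be a closed point of $X=\Spec R$
with maximal ideal $\m$, and assume that $X$ is smooth in a punctured neighborhood of $x$. In the
notation of Theorem~\ref{thm.lift} assume that $J$ is cosupported at $x$, that $\tX$ is smooth
along $E$ and that $E$ is a simple normal crossing divisor. A good resolution has these
properties.

Let $B$ be the henselization of $X$ at $x$ and put $\tX_B=\tX\times_X\Spec B$. The scheme $\tX_B$
satisfies \eqref{eq.smooth}. For $j\ge1$ the $R$-module
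\[
M^j=H^j(\tX,\sO(-E))
\]
has finite length and is supported at $x$. By cdh descent, \eqref{eq.smooth} and \eqref{eq.snc}
the natural maps
\[
M^j\to H^j\sC(B)\to H^{j+1}\sK(B)
\]
are isomorphisms. Let $\Lambda^j$ be the kernel of $M^j\to H^{j+1}\sF(B)$. The latter map is
$\varepsilon$ followed by restriction to $B$.

\begin{lem}\label{lem.subq}
Let $p:X\to X_0$ be a finite morphism of affine varieties and $j\ge1$. Then $M^j/\Lambda^j$ is a
subquotient of
\[
\coker\bigl(H^{j+1}_\et(X_0,p_*\Gm)\to H^{j+1}_\fpqc(X_0,p_*\Gm)\bigr)\otimes\Q .
\]
\end{lem}

\begin{proof}
Compose $\rho$ with the restriction to $H^{j+1}\sF(B)$. By Theorem~\ref{thm.lift} the image
contains $M^j/\Lambda^j$. \'Etale classes map to zero, because $H^{j+1}\sG(B)=0$.
\end{proof}

To bound $\Lambda^j$ put $Z_m=\Spec R/\m^m$ and $E_m=\tX\times_XZ_m$.

\begin{lem}\label{lem.Lambda}
For $j\ge2$ and $m$ large, $\Lambda^j$ is a quotient of
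\[
\coker\bigl(H^{j-1}_\et(E_m,\Gm)\to H^{j-1}_\et(E,\Gm)\bigr)\otimes\Q .
\]
\end{lem}

\begin{proof}
For a presheaf $F$ put $F^\square=F(\tX_B)\times_{F(E_m)}F(Z_m)$. There are natural maps
$F(B)\to F^\square$ and $\partial:H^{i-1}F(E_m)\to H^iF^\square$. The first is an equivalence for
the cdh sheaves $\sC$ and $\sH$. By \eqref{eq.smooth} the map
\begin{equation}\label{eq.surj}
\partial:H^{i-1}\sH(E_m)\to H^i\sH(B)\quad\text{is surjective for } i\ge2 .
\end{equation}

We claim that $M^j=H^{j+1}\sK(B)\to H^{j+1}\sK^\square$ is injective for large $m$. Its kernel is
the image of $H^j(R\Gamma(-,\sO)^\square)\to H^j\sC^\square=M^j$. For $j\ge2$ this is the map
\[
H^j(\tX_B,\m^m\sO)\to H^j(\tX_B,\sO(-E))
\]
induced by the inclusion of ideals. Since the target has finite length, it is zero for large $m$
by the theorem on formal functions.

By Theorem~\ref{thm.EM}(ii), $\Lambda^j$ is the image of $H^j\sH(B)\to H^{j+1}\sK(B)$. By
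\eqref{eq.surj} and the claim it is isomorphic to the image of
\[
H^{j-1}\sH(E_m)\xrightarrow{\partial}H^j\sH^\square\to H^{j+1}\sK^\square .
\]
Up to sign this is also the composite
\[
H^{j-1}\sH(E_m)\to H^j\sK(E_m)\xrightarrow{\partial}H^{j+1}\sK^\square .
\]
Here the first map vanishes on the image of $H^{j-1}\sF(E_m)$, hence on the image of
$H^{j-1}\sG(E_m)$. Finally $\sH(E_m)=\sH(E)\simeq\sG(E)$ by \eqref{eq.snc}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $j=n-1$. By assumption $M^j$ is a nonzero complex vector space. In view of
Lemmas~\ref{lem.subq} and~\ref{lem.Lambda} it suffices to show that the cokernel of
$H^{j-1}_\et(E_m,\Gm)\to H^{j-1}_\et(E,\Gm)$ is finitely generated.

Let $\mathcal I$ be the nilpotent ideal of $E$ in $E_m$. The exponential identifies $\mathcal I$
with the kernel of $\sO_{E_m}^\times\to\sO_E^\times$. So the cokernel in question is the image of
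the boundary map $H^{j-1}_\et(E,\Gm)\to H^j(E_m,\mathcal I)$. By GAGA it is contained in the image
of the analytic boundary map
\[
\delta:H^{j-1}(E^\an,\sO^\times)\to H^j(E_m^\an,\mathcal I).
\]
As $E$ is projective with normal crossings, $H^{j-1}(E^\an,\C)\to H^{j-1}(E^\an,\sO)$ is
surjective \cite{DB}. This map factors through $H^{j-1}(E_m^\an,\sO)$, so every class in
$H^{j-1}(E^\an,\sO)$ lifts to $E_m^\an$. Hence $\delta$ vanishes on the exponentials of these
classes. By the exponential sequence the image of $\delta$ is a subquotient of $H^j(E^\an,\Z)$,
which is finitely generated.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.DB}]
An isolated singularity $x$ of depth at least three is normal. So it is Du Bois if and only if
$M^j=0$ for all $j\ge1$ \cite{Ste}. For $j\ge2$ this vanishing follows from Theorem~\ref{thm1}.
Since $E$ is connected, $M^1$ injects into $H^1(\tX_B,\sO)$. By Grauert--Riemenschneider vanishing
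and duality $H^1_E(\tX_B,\sO)=0$. So $H^1(\tX_B,\sO)$ injects into
$H^1(\tX_B\setminus E,\sO)=H^2_\m(B)=0$.
\end{proof}

\section{Example: cones}\label{sec.cone}

\noindent
Let $S$ be a smooth, projective, geometrically connected variety of positive dimension over $k$,
with an ample line bundle $L$. Put $R=\bigoplus_{t\ge0}H^0(S,L^t)$, and let $x$ be the vertex of
$X=\Spec R$. Choose $e\ge1$ such that $L^e$ is globally generated, and let $J$ be generated by the
elements of degree $e$. The normalized blow-up of $J$ is the line bundle
$\tX=\Spec_S\bigoplus_{t\ge0}L^t$, and $E=S$ is its zero section. So Section~\ref{sec.iso}
applies, with
\[
M^j=\bigoplus_{t\ge1}H^j(S,L^t).
\]

\begin{lem}\label{lem.cone}
For $j\ge2$ the map $M^j\to H^{j+1}\sF(B)$ is an isomorphism.
\end{lem}

\begin{proof}
The projection $\tX\to S$ gives a retraction of $E\to E_m$, so $\Lambda^j=0$ by
Lemma~\ref{lem.Lambda}. As $S$ is smooth, $H^j\sH(E_m)=H^j\sH(S)=0$. Hence $H^{j+1}\sH(B)=0$ by
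\eqref{eq.surj}, and surjectivity follows from Theorem~\ref{thm.EM}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The ring $B$ is strictly henselian, so for $n\ge1$ the group $H^n_\fpqc(B,\Gm)$ equals
$H^n\Phi(B)$. By Lemma~\ref{lem.Phi} it is a $\Q$-vector space. For $n\ge3$ consider
\[
\rho:H^n_\fpqc(B,\Gm)\to H^n\sF(B)\cong M^{n-1}.
\]
By Theorem~\ref{thm.lift} this map is surjective, even on the $\Q$-span of the classes which come
from $X$. For $n=3$ it is injective by \eqref{eq.fib}, because $\sD^\sharp\in D^{\ge3}$.
\end{proof}

In degree three the failure is visible on a single covering of the variety itself.

\begin{prop}
Assume that $H^2(S,L^t)\ne0$ for some $t\ge1$. Then there is a faithfully flat morphism $U\to X$
of affine schemes, with \v Cech nerve $U_\bullet$, such that
\[
H^3_\et(X,\Gm)\to H^3\Tot R\Gamma_\et(U_\bullet,\Gm)
\]
is not surjective. In other words, the \'etale stack $K(\Gm,3)$ does not satisfy descent along
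$U\to X$.
\end{prop}

\begin{proof}
Let $U=\Spec R^{(\infty)}$ be the clean covering of Proposition~\ref{prop.clean} for
$p={\rm id}$. Let $\kappa\in H^3\sF(X)$ be the image of a nonzero element of $M^2$. By
Lemma~\ref{lem.cone} it does not come from $H^3\sG(X)$. Since \eqref{eq.u} factors through
$\sN[-1]$, the image of $\kappa$ in $H^3\sD(U)$ is zero. The map
$H^3\Tot\sD(U_\bullet)\to H^3\sD(U)$ is injective, as $\sD\in D^{\ge3}$. So
$\kappa\in H^3\sF(X)=H^3\Tot\sF(U_\bullet)$ lifts to $H^3\Tot\sG(U_\bullet)$, and this lift does
not come from $H^3\sG(X)$. The totalization commutes with tensoring by $\Q$, so the proposition
follows.
\end{proof}

\section{Example: a group scheme over affine space}\label{sec.group}

\noindent
Let $n\ge3$ and consider the Fermat hypersurface
\[
X=\{x_0^{n+2}+\dots+x_n^{n+2}=0\}\subset\A^{n+1}_k .
\]
It is the cone over a smooth hypersurface $S\subset\PP^n$ with $\omega_S\cong\sO(1)$. By Serre
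duality $H^{n-1}(S,\sO(t))$ is one-dimensional for $t=1$ and zero for $t>1$. So $M^{n-1}\cong k$.
For $n=3$ and $k=\C$, Theorem~\ref{thm2} gives the example of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm.affine}]
Forgetting $x_0$ defines a finite flat morphism $p:X\to\A^n_k$. The sheaf $G=p_*\Gm$ is the group
of units of a free algebra of rank $n+2$ over $\A^n_k$. It is represented by the nonvanishing
locus of the norm in the corresponding vector bundle. So $G$ is a smooth affine commutative group
scheme with connected fibres. By Lemmas~\ref{lem.subq} and~\ref{lem.cone}, the group $k$ is a
subquotient of
\[
\coker\bigl(H^n_\et(\A^n_k,G)\to H^n_\fpqc(\A^n_k,G)\bigr)\otimes\Q .\qedhere
\]
\end{proof}

\end{document}
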